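# Characterization of the electromagnetic Stekloff spectra of absorbing media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stekloff eigenvalues have been proposed as target signatures for nondestructive testing, and a basic question is which eigenvalues, if any, an absorbing medium must have. We answer this question for Maxwell's equations with bounded measurable matrix coefficients whose imaginary parts are uniformly positive definite. First, we prove that a sequence is the entire standard Stekloff spectrum of such a medium if and only if it lies in a proper sector of the upper half-plane and its counting function grows at most quadratically. In particular, some absorbing media have no eigenvalue at all. Second, we obtain the same characterization for scalar uniformly elliptic equations with complex coefficients. Both results follow from a theorem that realizes a large class of boundary responses exactly, by media of bounded contrast.

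## 1. Introduction

A target signature is a quantity that can be extracted from scattering data and whose variation reveals that a specimen has changed. Stekloff eigenvalues were proposed for this purpose in [2] for acoustic waves and in [3] for electromagnetic waves. They can be measured at a single frequency and, unlike real transmission eigenvalues, they are not ruled out by absorption. However, absorption destroys self-adjointness, and it is then unclear whether there is anything to measure.

For a medium with permittivity $\epsilon$ and permeability $\mu$ in a domain $B\subset\mathbb R^3$, the eigenvalue problem is
$$
\operatorname{curl}\mu^{-1}\operatorname{curl}w-k^2\epsilon w=0\ \text{ in }B,\qquad
\nu\times\mu^{-1}\operatorname{curl}w-\lambda\mathcal S w_T=0\ \text{ on }\partial B. \tag{1.1}
$$
The *original* problem has $\mathcal S=I$. The *standard* problem has $\mathcal S=\mathcal S_0$, the projection onto fields without surface divergence. For real positive coefficients both have infinitely many eigenvalues [3, 10]. For $\mu=1$ and complex $\epsilon$, Cogar [6] proved the same after replacing $\mathcal S_0$ by a smoothing operator $\mathcal S_\delta$ with $\delta>1$, following his scalar result [5]. Halla [11] removed the smoothing for piecewise Lipschitz coefficients. In these works the coefficients have positive real parts. The general completeness theory for strongly elliptic problems likewise restricts the opening of the numerical range [1, 9]. This leaves open whether absorption alone forces eigenvalues to exist, and what it implies about their distribution.

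We show that it implies only the two elementary bounds
$$
\operatorname{Im}\lambda_n\ge c|\lambda_n|>0,\qquad \#\{n:|\lambda_n|\le R\}\le CR^2\quad(R>0). \tag{1.2}
$$
**Every sequence satisfying (1.2), whether infinite, finite or empty, is exactly the standard Stekloff spectrum of an absorbing medium in $B$** (Theorem 5.5). The medium can be chosen so that the original problem has the same eigenvalues. Thus existence, completeness and Weyl's law all fail for general absorbing media, whereas smoothing with $\delta\ge\frac12$ always restores existence. Our media are anisotropic and magnetic. Their coefficients need not be symmetric or continuous, and their real parts have no prescribed sign, so there is no conflict with the results above.

Among earlier work, a finite part of a self-adjoint Stekloff spectrum is prescribed in [15], the spectra of radial conductivities are studied in [8], and an elliptic operator with empty spectrum, which is not sectorial, appears in [18]. Networks are realized as limits of media of unbounded contrast in [4]. Approximate realization is not enough here, since a small error may create eigenvalues. Our exact construction is closer in spirit to the counterexamples to unique continuation in [13] and to uniqueness in Calderón's problem in [17], which also control a few fields on each of infinitely many shrinking pieces. Its local step combines oscillations in the manner of Nash [16] with the idea of Coron's return method [7].

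The paper is organized as follows. In Section 2 we formulate the problem and prove that (1.2) is necessary. In Section 3 we show that three fields with positive total energy in a cube can be corrected to have positive energy at every point. In Section 4 we reduce an infinite-dimensional family of fields to this case and obtain the realization theorem. In Section 5 we construct a boundary response with a given spectrum and prove the main results. We close in Section 6 with some open questions.

## 2. The eigenvalue problem

We fix $k>0$ and a bounded domain $B\subset\mathbb R^3$ whose boundary is smooth and diffeomorphic to a sphere. For a square matrix we write $\operatorname{Re}M=(M+M^*)/2$. We call $A\in L^\infty(B;\mathbb C^{3\times3})$ *accretive* if $\operatorname{Re}A\ge cI$ a.e. for some $c>0$.

**Definition 2.1.** The medium $(\epsilon,\mu)$ is *absorbing* if $-i\epsilon$ and $-i\mu$ are accretive. A sequence, possibly finite or empty, is *admissible* if it satisfies (1.2) for some $c,C>0$.

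Let $\Delta\ge0$ be the Laplace–Beltrami operator on $\partial B$. We give $\dot H^s=H^s(\partial B)/\mathbb C$ the inner product $\langle\Delta^sf,g\rangle$, and we put $\mathbf{curl}_{\partial B}\,g=\nabla_{\partial B}g\times\nu$. The tangential traces of fields in $H(\operatorname{curl},B)$ are exactly
$$
w_T=\nabla_{\partial B}f+\mathbf{curl}_{\partial B}\,g,\qquad f\in\dot H^{1/2},\ g\in\dot H^{3/2}, \tag{2.1}
$$
and $\mathcal S_\delta w_T=\mathbf{curl}_{\partial B}\Delta^{-\delta}g$ for $\delta\ge0$ (cf. [6]). For an absorbing medium, the form $\mathfrak a(w,\varphi)=(\mu^{-1}\operatorname{curl}w,\operatorname{curl}\varphi)_B-k^2(\epsilon w,\varphi)_B$ satisfies
$$
-\operatorname{Im}\mathfrak a(w,w)\ge c\|w\|_{H(\operatorname{curl},B)}^2. \tag{2.2}
$$
For $h\in\mathbf{curl}_{\partial B}\dot H^1$ we define $\mathbf Th=\mathcal S_0w_T$, where $\mathfrak a(w,\varphi)=-\langle h,\varphi_T\rangle$ for all $\varphi$. Then $\lambda$ is a standard Stekloff eigenvalue if and only if $1/\lambda$ is an eigenvalue of $\mathbf T$. The *standard Stekloff spectrum* is the sequence of these $\lambda$, repeated according to the algebraic multiplicity of $1/\lambda$.

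**Proposition 2.2.** *The standard Stekloff spectrum of an absorbing medium is admissible.*

**Proof.** An eigenpair satisfies $\lambda\|\mathcal S_0w_T\|^2=-\mathfrak a(w,w)$, so (2.2) gives the first bound. The map $\gamma w=\mathcal S_0w_T$ is bounded into $H^{1/2}$, so as a map into $L^2$ it has singular values $O(n^{-1/4})$. If $\mathbf A$ represents $\mathfrak a$, then $\mathbf T=-\gamma\mathbf A^{-1}\gamma^*$ has singular values $O(n^{-1/2})$. By Weyl's product inequality its eigenvalues obey the same bound. ∎

**Remark 2.3.** For $\mathcal S=\mathcal S_\delta$ we take $\gamma w=\mathcal S_{\delta/2}w_T$. The resulting operator is injective, its singular values are $O(n^{-1/2-\delta})$, and its numerical range lies in a sector of opening $\pi/p$ for some $p>1$. Root vectors are complete when such an operator has singular values $o(n^{-1/p})$ [9, Theorem V.6.1]. Hence every absorbing medium has infinitely many eigenvalues when $\delta\ge\frac12$.

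## 3. Redistribution of energy in a cube

In this section $E$ and $J$ are $3\times n$ matrices whose columns are vector fields, and $E_a,J_a$ denote their rows. The operators curl and div act on columns, and for a row vector $v$ the matrix $\nabla v$ has rows $\partial_av$. We call $\operatorname{Re}(E^*J)$ the *energy density*. If $\operatorname{div}J=0$, then $(\nabla v)^*J=\sum_a\partial_a(v^*J_a)$.

We begin with some algebra. Given complex numbers $\Gamma_{ab}^c$ and $\xi\in\mathbb R^3\setminus\{0\}$, let $\mathcal H_\xi$ be the space of Hermitian $3\times3$ matrices with $S\xi=0$, and set
$$
\tau_\xi(S)=\operatorname{Im}\sum S_{ab}\Gamma_{ab}^c\xi_c\quad(S\in\mathcal H_\xi),\qquad
T(y)_c=\operatorname{Im}\sum\Gamma_{ab}^cy_ay_b\quad(y\in\mathbb R^3).
$$
We call $T$ *degenerate* if $T(y)=P(y)\theta+(\omega\cdot y)y$ for a real quadratic form $P$ and some $\theta,\omega\in\mathbb R^3$. The degenerate maps form a semialgebraic set of dimension at most $12$ in a space of dimension $18$.

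**Lemma 3.1.** *If $T$ is not degenerate, then the kernels of those $\tau_\xi$ which are not identically zero span all Hermitian matrices.*

**Proof.** A quadratic map whose value at each $y$ is parallel to $y$ has the form $(\omega\cdot y)y$. Hence the set $\Xi$ of $\xi$ for which $\xi\cdot T(y)=\tau_\xi(yy^\top)$ does not vanish identically on $\xi^\perp$ is nonempty, and so is open and dense. Let $\Lambda$ be a real linear functional annihilating the kernels. Then $\Lambda=\alpha(\xi)\tau_\xi$ on $\mathcal H_\xi$ for $\xi\in\Xi$, and $P(y)=\Lambda(yy^\top)$ satisfies
$$P(y)=\alpha(\xi)\,\xi\cdot T(y)\qquad(y\perp\xi).$$

Suppose that $P\ne0$. Then $\xi\cdot T(\xi\times z)/P(\xi\times z)$ is a rational function of $\xi$, homogeneous of degree one and independent of $z$. At a common complex zero $\xi\neq 0$ of the denominators, $\xi\cdot y$ divides $P(y)$. These zeros therefore lie on at most two lines, so the denominators have no common factor. Thus the rational function is linear, say $\theta\cdot\xi$. It follows that $T(y)-P(y)\theta$ is parallel to $y$, a contradiction.

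Hence $P=0$ and $\alpha=0$. The spaces $\mathcal H_\xi$ with $\xi\in\Xi$ span all Hermitian matrices, so $\Lambda=0$. ∎

**Lemma 3.2.** *Let $O$ be a ball and $E\in C^\infty(\overline O;GL_3(\mathbb C))$. Let $h$ be a continuous Hermitian matrix function with compact support in $O$ and integral zero. For every $\eta>0$ there are a row vector $v$ and a matrix $\Psi$ in $C_c^\infty(O)$ such that*
$$
|\nabla v|<\eta,\qquad \big|\operatorname{Re}\big((E+\nabla v)^*\operatorname{curl}\Psi\big)-h\big|<\eta\quad\text{on }\overline O.
$$

**Proof.** *Step 1: reduction.* After a small change of $h$ we have $h=\sum\partial_a\Phi_a$, with smooth Hermitian $\Phi_a$ compactly supported in a ball $O'\Subset O$. Define $\Gamma$ by $\partial_aE_b=\sum_c\Gamma_{ab}^cE_c$.

Add $\nabla(\chi q)$ to $E$, where $\chi\in C_c^\infty(O)$ equals one on $O'$ and $q$ is a small row-valued polynomial of degree two. The map $(x,q)\mapsto T(x)$ is a submersion for $x\in O'$. The degenerate maps have codimension greater than three, so for almost every $q$ none of them occurs in $O'$.

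We call a flux *primitive* if $\Phi_a=\operatorname{Re}(iw^*(SE)_a)$, where $w$ is a smooth compactly supported row vector and, for a constant $\xi$ and smooth $S,S_1$ with values in $\mathcal H_\xi$,
$$\tau_\xi(S)=0,\qquad \tau_\xi(S_1)=1\quad\text{near }\operatorname{supp}w.$$
By Lemma 3.1, near each point there are nine such $S$ forming a real basis of the Hermitian matrices, and hence a complex basis of all matrices. Since $E$ is invertible, a partition of unity writes $\Phi$ as a finite sum of primitive fluxes.

It suffices to treat one primitive flux with $v$ arbitrarily small in $C^3$, because we can then treat them in succession. Indeed, after a $C^2$-small change of $E$ we renormalize $S_1$ and replace $S$ by $S-\tau_\xi(S)S_1$, which changes each remaining flux slightly in $C^1$. Each new $v$ can also be taken so small that its interaction with the potentials $\Psi$ already chosen is negligible. By a rotation we assume that $\xi=e_1$.

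*Step 2: oscillating errors.* For rows $F=(F_2,F_3)$, let $\Psi$ have rows $0,F_3,-F_2$. Then $J=\operatorname{curl}\Psi$ has rows $J_1=-\partial_2F_2-\partial_3F_3$ and $J_a=\partial_1F_a$ for $a=2,3$, and
$$
\mathcal LF:=\operatorname{Re}(E^*J)=\operatorname{Re}\sum_{a=2,3}\big(E_a^*\partial_1F_a-E_1^*\partial_aF_a\big).
$$
For a large parameter $N$, let $\mathcal O_p$ consist of the finite sums of terms $N^jf(x,Nx_1)$ with integers $j\le p$. Here $f$ is smooth, supported in $\operatorname{supp}w$ in its first variable, and $2\pi$-periodic with mean zero in its second. Put $m=E^{-1}e_1$. We use two facts.

First, if $\Sigma\in\mathcal O_p$ takes values in $\mathcal H_\xi$ and $F_a=i(\Sigma E)_a$, then
$$
\mathcal LF\in\mathcal O_p,\qquad m^*(\mathcal LF)m=\tau_\xi(\Sigma). \tag{3.1}
$$
The only term of order $p+1$ is the Hermitian part of $iE^*(\partial_1\Sigma)E$, which vanishes. The second formula follows from $E_am=\delta_{a1}$.

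Second, a Hermitian $g\in\mathcal O_p$ with $m^*gm=0$ equals $\operatorname{Re}\sum_{a=2,3}E_a^*G_a$ for some $G_a\in\mathcal O_p$. Let $F_a$ be $N^{-1}$ times the mean-zero primitive of $G_a$ in the periodic variable. Then $F$ and $g-\mathcal LF$ lie in $\mathcal O_{p-1}$.

Apply the first fact with $\Sigma=(m^*gm)S_1$, then the second, and iterate. We find that
$$
\text{for every Hermitian }g\in\mathcal O_p\text{ there is }F\in\mathcal O_p\text{ with }g-\mathcal LF\in\mathcal O_{-1}. \tag{3.2}
$$

*Step 3: a primitive flux.* Since $\tau_\xi(S)=0$, the two facts and (3.2) give $F^0$ with
$$F_a^0\in iN^3\sin(Nx_1)(SE)_a+\mathcal O_2,\qquad \mathcal LF^0\in\mathcal O_{-1}.$$
Its field satisfies $J^0\in iN^4\cos(Nx_1)SE+\mathcal O_3$. Take $v=2N^{-4}\cos(Nx_1)w$, which is $O(N^{-1})$ in $C^3$. Then $\operatorname{Re}(v^*J_a^0)-\Phi_a$ is the sum of an element of $\mathcal O_0$ and a nonoscillating term that is $O(N^{-1})$ in $C^1$. Taking the divergence, we obtain
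$$
\operatorname{Re}\big((E+\nabla v)^*J^0\big)=\operatorname{div}\Phi+g+O(N^{-1}),\qquad g\in\mathcal O_1.
$$
By (3.2), subtracting some $F^1\in\mathcal O_1$ from $F^0$ removes $g$ up to $O(N^{-1})$. The field of $F^1$ is $O(N^2)$, so its product with $\nabla v=O(N^{-3})$ is also $O(N^{-1})$. ∎

We shall also need a way to move energy across a plane. Fix a real function $\phi$ and a real vector field $\zeta$, smooth and compactly supported in the unit ball, with
$$
\int_{x_1<0}\nabla\phi\cdot\operatorname{curl}\zeta=1=-\int_{x_1>0}\nabla\phi\cdot\operatorname{curl}\zeta. \tag{3.3}
$$
A *transfer pair of radius $\varrho$* is a rigidly moved copy of $\varrho^{-1/2}(\phi,\zeta)(x/\varrho)$. It still satisfies (3.3), while its first derivatives have $L^1$ norm $O(\varrho^{3/2})$.

Let $Q=(-\frac12,\frac12)^3$ and $\rho=\operatorname{dist}(\cdot,\partial Q)$. We call $f\in C^\infty(Q)$ *tame* if $|f|\le C_0$ and $|\nabla^jf|\le C_j\rho^{1-j}$ for all $j\ge1$.

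**Proposition 3.3.** *Let $n\le3$, and let $E,J$ be tame $3\times n$ matrices with $\operatorname{div}J=0$ and $\operatorname{Re}\int_QE^*J\ge cI$, where $c>0$. Then there are tame $v,\Psi$ vanishing on $\partial Q$ such that*
$$
\operatorname{Re}\big((E+\nabla v)^*(J+\operatorname{curl}\Psi)\big)\ge c'I\quad\text{in }Q.
$$
*The constant $c'>0$ and the bounds for $v,\Psi$ depend only on $c$ and the bounds for $E,J$.*

**Proof.** We may assume that $n=3$. Otherwise we append columns $\nabla\phi$ and $\operatorname{curl}\zeta$ from small disjoint transfer pairs centred on a face, and discard them at the end.

We first make $E$ invertible. Let $g_0:\mathbb R/2\pi\mathbb Z\to\mathbb C$ be an immersed figure eight. The curves $g_0$ and $\frac12g_0(2\,\cdot)$ both have rotation number zero. By the Whitney–Graustein theorem they are joined by a smooth family of immersions $g(t,\cdot)$, $0\le t\le1$, constant in $t$ near both ends. Let $2^{-t(x)}$ be a regularized distance to $\partial Q$. Where $j\le t(x)\le j+1$, define the components of a row vector $v^0$ by
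$$
v^0_a(x)=(2^jN)^{-1}g\big(t(x)-j,\,2^jNx_a\big),\qquad a=1,2,3.
$$
Then $v^0$ is tame and vanishes on $\partial Q$. Its gradient differs by $O(N^{-1})$ from a diagonal matrix whose diagonal entries are bounded away from zero. For large fixed $N$ and $L$, the matrix $E^0=E+L\nabla v^0$ therefore has a bounded inverse.

Let $e=\operatorname{Re}\int_QE^*J$, $h'=e-\operatorname{Re}(E^*J)$ and $h=e-\operatorname{Re}(E^{0*}J)$. Let $\chi$ be smooth, zero near the origin and one outside a small central ball, and put
$$
\Phi_a=-\chi(x)x_a\int_1^{1/(2|x|_\infty)}h'(tx)t^2\,dt-L\operatorname{Re}(v^{0*}J_a).
$$
This flux is Lipschitz and vanishes on $\partial Q$. The function $h_0=h-\operatorname{div}\Phi$ is Lipschitz, is supported in the central ball, and has integral zero.

Take a Whitney cover of $Q$ by balls $O_i$, with a partition of unity $\chi_i$ supported in $\frac12O_i$, and add a ball $O_0$ for $h_0$. Then $h=\sum_{i\ge0} h_i$, where for $i\ge1$
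$$h_i=\operatorname{div}(\chi_i\Phi)=\chi_i(h-h_0)+\nabla\chi_i\cdot\Phi.$$
After rescaling $O_i$ to the unit ball, the pairs $(E^0,h_i)$ lie in a fixed compact subset of $C^\infty\times C^0$ on which Lemma 3.2 applies. A correction for one pair also works for all uniformly close pairs. Hence, for a given tolerance, finitely many rescaled corrections suffice.

Divide the balls into finitely many classes of disjoint balls and apply the lemma to one class at a time, always with the current $E$. The compactness just noted persists. At each stage choose the tolerance small compared with the bounds for $E^{-1}$, $J$ and the corrections already made. The final energy density is then uniformly as close to $e$ as we wish. The sums of the corrections are tame and vanish on $\partial Q$. ∎

## 4. Media with a prescribed boundary response

### 4.1. Local responses

Let $\mathcal W$ be the family of maximal dyadic cubes $W\subset B$ whose side $r_W$ satisfies $\operatorname{dist}(W,\partial B)\ge10r_W$. We write $x_W$ for the centre of $W$, and $r$ for the side of the cube under discussion. Cubes are *nearby* if their sides are comparable and their distance is $O(r)$. All implied constants are independent of the cube. Since $B$ is smooth, nearby cubes are joined by a chain of boundedly many cubes meeting along faces.

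We consider sequences $a=(a_i)$ whose indices are attached to Whitney cubes, boundedly many to each. A *local form* at $W$ is a linear combination, with bounded coefficients, of coordinates attached to nearby cubes. We write $|a|_W$ for the Euclidean norm of those coordinates. An operator between two such $\ell^2$ spaces is *local* if each row is a local form at the cube of its index.

**Definition 4.1.** A *local response* consists of the kernel $X\subset\ell^2$ of a local operator with closed range, together with linear maps $a\mapsto u(a)\in C^1(B)/\mathbb C$ and $a\mapsto Z(a)\in C^1(B)^3$ on $X$, such that
$$
\sup_W\big(|\nabla u|+|Z|+|\nabla Z|\big)\le Cr^{-3/2}|a|_W,\qquad
\operatorname{Re}\int_B\nabla\bar u\cdot\operatorname{curl}Z\ge c\|a\|^2. \tag{4.1}
$$

In particular $u,Z\in H^1(B)$, and the integral depends only on their traces. We first localize such inequalities, using a slowly varying partition of unity of the kind underlying Yu's property A [20].

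**Lemma 4.2.** *Let $P=P^*$ and $\mathcal K$ be local operators. Suppose that $\mathcal K$ has closed range and that $\langle Py,y\rangle\ge c\|y\|^2$ on $\ker\mathcal K$. Then there are $\Lambda,c'>0$ and local forms $\ell_\alpha$, boundedly many at each cube, such that*
$$
\langle Py,y\rangle+\Lambda\|\mathcal Ky\|^2=c'\|y\|^2+\sum_\alpha|\ell_\alpha(y)|^2\qquad\text{for all }y\in\ell^2.
$$

**Proof.** Since $\operatorname{dist}(y,\ker\mathcal K)\le C\|\mathcal Ky\|$, we have $G:=P+\Lambda\mathcal K^*\mathcal K-c'I\ge c'I$ for suitable $\Lambda,c'$. Choose a real $\varphi\in C_c^\infty(\mathbb R^3)$ with $\sum_{n\in\mathbb Z^3}\varphi(\cdot-n)^2=1$. For a large integer $L$ and $j\in\mathbb Z$, set
$$
\chi_{j,n}(W)=L^{-1/2}\varphi(2^jx_W-n)\quad\text{if }2^{-2L}\le2^jr_W<2^{-L},
$$
and $\chi_{j,n}(W)=0$ otherwise. Then $\sum\chi_{j,n}(W)\chi_{j,n}(W')=1-O(L^{-1})$ whenever $G$ couples $W$ and $W'$.

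Divide each nonzero entry of $G$ by this sum. For large $L$ the resulting operator $G'$ is still positive, and $G=\sum\chi_{j,n}G'\chi_{j,n}$. Each summand is a nonnegative matrix on boundedly many nearby coordinates, and hence a sum of squares of local forms. ∎

### 4.2. Reduction to three fields

We now fix two local responses $(X,u,Z)$ and $(X',u',Z')$, and introduce the further coordinates $z_W=r_W^{3/2}Z(x_W)$.

For every sufficiently small $W$ choose a nearby cube $W^+$ of at least twice its side, and put $(\mathcal Az)_W=(r_W/r_{W^+})^{3/2}z_{W^+}$. For the finitely many other cubes put $(\mathcal Az)_W=0$. The cubes that reach a given cube after $n$ steps lie in a boundary layer, and their total volume is at most $C2^{-n}$ times its volume. Thus $\|\mathcal A^n\|^2\le C2^{-n}$, and $I-\mathcal A$ is invertible. By (4.1),
$$
(I-\mathcal A)z=\mathcal B(ra),\qquad (I-\mathcal A)z'=\mathcal B'(ra'), \tag{4.2}
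$$
with local operators $\mathcal B,\mathcal B'$. Here $ra$ denotes $a$ with each coordinate multiplied by the side of its cube.

Let $\mathcal Y$ be the space of all $y=(a,z,a',z')$ arising from $X\times X'$. For a parameter $s\in(0,1]$, we give these four groups of coordinates the two systems of weights
$$
d=(1,\,1,\,sr,\,s),\qquad d'=(sr,\,s,\,1,\,1).
$$
For a form $\ell=\sum c_iy_i$ put $\hat\ell=\ell/(\sum|c_i|^2d_i^{-2})^{1/2}$, with $\hat0=0$. For a finite list $L(q)$ of forms put $p_q^2=\sum_{\ell\in L(q)}|\hat\ell(y)|^2$, and define $p_q'$ in the same way using $d'$. If the forms involve only coordinates near $W$, then
$$
sr\,p_q\le Cp_q',\qquad sr\,p_q'\le Cp_q. \tag{4.3}
$$

**Proposition 4.3.** *We can divide each Whitney cube into a fixed number of equal cubes $q$, called cells, give each cell a list $L(q)$ of boundedly many forms in nearby coordinates, and reserve a separate cell for every coordinate of $a$ and $a'$, so that the following hold with constants independent of $s$.*

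1. *On $\mathcal Y$, each list spans a space of dimension at most three. The list of the cell reserved for $y_i$ consists of $y_i$ and multiples of it.*
2. *There are smooth fields $U,V,\tilde Z$, linear in $y\in\mathcal Y$, with $U-u\in H_0^1(B)$ and $V-Z\in H_0(\operatorname{curl},B)$. On $q$, each of $r^{3/2}\nabla U$, $r^{3/2}\operatorname{curl}V$ and $r^{1/2}(V-\tilde Z)$ has the form*
$$\sum_{\ell\in L(q)}\hat\ell(y)f_\ell,\qquad|\nabla^jf_\ell|\le C_jr^{-j}.$$
*Moreover $|\tilde Z|\le Cs^{-1}r^{-3/2}p_q'$ on $q$, and $\tilde Z=0$ on reserved cells.*
3. *Unless $q$ is reserved for a coordinate of $a'$, we have $\operatorname{Re}\int_q\nabla\bar U\cdot\operatorname{curl}V\ge cp_q^2$.*

*Statements 2 and 3 also hold with primed and unprimed objects interchanged.*

**Proof.** All geometric choices below are made in the following way. We colour $\mathcal W$ with finitely many colours so that choices at cubes of one colour do not interact. We treat one colour at a time and make the same choice in similar situations. The choices depend on which coordinates a form involves, but not on its coefficients. As the cubes are dyadic, only finitely many local configurations occur up to similarity. Thus every sufficiently small length may be taken to be a fixed multiple of $r$, independently of $s$.

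*Step 1: concentrating the fields near spheres.* Choose fourteen families of open balls $D_W$, centred at $x_W$ and with radii in $(r_W,2r_W)$. By Sard's theorem we can arrange that no four of the bounding spheres have a common point and that any three meet in a finite set.

In each family, order the balls by colour. Let $\beta_W$ be a smooth cutoff equal to one on $D_W$ and supported in a slightly larger ball, and put
$$
\varphi_W=\beta_W\prod_{W'<W}(1-\beta_{W'}),\qquad \tilde f=\sum_Wf(x_W)\varphi_W .
$$
Then $\sum\varphi_W=1$ and
$$
\nabla\tilde f=\sum_{W,W'}\big(f(x_W)-f(x_{W'})\big)\varphi_{W'}\nabla\varphi_W. \tag{4.4}
$$
We use seven different families for the seven functions $u,Z_b,x_b$ $(b=1,2,3)$, and the other seven for the primed response. Set
$$\tilde Z=\sum_b\widetilde{Z_b}\,\nabla\widetilde{x_b},\qquad\text{so that}\qquad\operatorname{curl}\tilde Z=\sum_b\nabla\widetilde{Z_b}\times\nabla\widetilde{x_b}.$$

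These operations preserve traces. Indeed, let $f=\sum Z_b(\widetilde{x_b}-x_b)$. By (4.1), the fields $\nabla\tilde u$, $\nabla f$ and $\operatorname{curl}\tilde Z$ lie in $L^2$. The functions $\tilde u-u$, $f$ and $\tilde Z-Z-\nabla f$ remain in $L^2$ after division by the distance to $\partial B$. Cutting off near the boundary gives $\tilde u-u\in H_0^1$ and $\tilde Z-Z\in H_0(\operatorname{curl})$.

By (4.4), each of $\nabla\tilde u$, $\operatorname{curl}\tilde Z$ and $\tilde Z$ is a sum of local forms times smooth functions of size $r^{-3/2}$. The forms are, respectively,
$$
r^{1/2}\big(u(x_W)-u(x_{W'})\big),\qquad r^{1/2}\big(Z_b(x_W)-Z_b(x_{W'})\big),\qquad z_{W,b}.
$$
We fix representations of the first two as local forms in $a$.

Let $R_W=\overline{D_W}\setminus\bigcup_{W'<W}D_{W'}$ in the relevant family, and let $\Sigma_b$ be the union of the spheres used for $x_b$. As the cutoffs become sharp, the supports of the three kinds of terms shrink into
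$$
R_W\cap R_{W'},\qquad R_W\cap R_{W'}\cap\Sigma_b,\qquad R_W\cap\Sigma_b\qquad(W\ne W').
$$
We call these compact sets the *carriers* of the forms. The *rank* at a point is the dimension, on $\mathcal Y$, of the span of all forms whose carriers contain that point.

A point on $n$ spheres of one family lies in at most $n+1$ of its sets $R_W$. Hence $u$ contributes at most $n$ to the rank, where $n$ refers to its own family. Likewise $Z_b$ contributes at most $n+1$, and it contributes only at points that also lie on a sphere of the family for $x_b$. The total rank for both responses is therefore at most the number of spheres through the point.

Around the triple points choose small disjoint closed balls, called *crossings*, each meeting only the carriers through its centre. Enlarge every carrier to a thin closed neighbourhood of itself, together with the crossings centred on it. By compactness, the rank is now at most three on the crossings and at most two elsewhere. Each carrier either contains or misses each crossing, and it has finitely many components, being semialgebraic. The carriers leave an open part of every cube free. We fix the cutoffs so that every term is supported in its carrier.

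*Step 2: connecting the carriers.* Substituting the local forms into $\operatorname{Re}\int_B\nabla\overline{\tilde u}\cdot\operatorname{curl}\tilde Z$ defines a local Hermitian form $P(y)$ for arbitrary sequences $y$. Let $\mathcal Ky=0$ consist of the equations defining $X$, the first equation in (4.2), and $s$ times the second. In the coordinates $d_iy_i$, the operator $\mathcal K$ is local, is independent of $s$, and has closed range. On its kernel, (4.1) and (4.2) give $P(y)+s^2\|ra'\|^2\ge c\sum d_i^2|y_i|^2$. Lemma 4.2 yields
$$
P(y)=c'\sum d_i^2|y_i|^2+\sum|\ell_\alpha(y)|^2-s^2\|ra'\|^2-\Lambda\|\mathcal Ky\|^2. \tag{4.5}
$$
There is a corresponding identity for the primed response and the weights $d'$. We enlarge our family of forms in three ways.

- If the carriers of forms $\ell,\ell'$ from Step 1 meet, we add $\ell+\ell'$ and $\ell+i\ell'$, with the intersection as carrier. This does not change the rank.
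- For both identities we add the $\ell_\alpha$ and the rows of $\mathcal K$. We then add all *truncations* of the forms obtained so far, that is, the forms obtained by deleting some of their terms.
- We add every coordinate $y_j$. Whenever two indices $j<l$ occur in one form, we add $d_jy_j+d_ly_l$ and $d_jy_j+id_ly_l$. We call these forms and the coordinates *basic*. We also add their analogues for $d'$.

The forms in the last two groups initially have empty carriers. Next we choose distinct points, called *nodes*, in the free parts of nearby cubes. For each index, and for each pair of indices as above, we add one node to the carriers of all forms involving no other indices. Every form with at least three terms is a sum $\alpha+\beta+\gamma$ of nonzero truncations with no common index, and
$$
|\alpha+\beta+\gamma|^2=|\alpha+\beta|^2+|\alpha+\gamma|^2+|\beta+\gamma|^2-|\alpha|^2-|\beta|^2-|\gamma|^2. \tag{4.6}
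$$
For each such form we add one node to the carriers of these seven forms. The rank at every node is at most three.

Now make each carrier connected by adding arcs within nearby cubes. In three dimensions the interiors of the arcs can be chosen to avoid the crossings, the nodes and one another. An arc raises the rank by at most one, and only where it was at most two. Thus the rank is at most three everywhere.

Take the cells so small that the carriers meeting any closed cell have a common point, and let $L(q)$ list the corresponding forms. We also require that a cell containing a node meets only the carriers through that node, and misses the sets of Step 1. For each coordinate of $a$ and $a'$ we reserve one cell containing its own node. This proves statement 1. The cells whose lists contain a given form are boundedly many and are connected through faces.

*Step 3: transporting the energy.* By polarization, the part of $P$ coming from the cell $q$ is
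$$e_q=\sum_{\ell\in L(q)}\gamma_{q,\ell}|\hat\ell|^2,$$
with bounded real coefficients. We divide $P$ among the cells in a second way, using (4.5).

By Lagrange's identity, $\sum_jd_j^2|y_j|^2-|\hat\ell|^2$, with $j$ running over the indices in $\ell$, is a sum of nonnegative Hermitian forms in two coordinates each. For small $c_0>0$ it follows that $c'\sum d_j^2|y_j|^2-c_0\sum_qp_q^2$ is a sum of nonnegative forms in one or two coordinates. We assign these to cells at the corresponding nodes, and we assign $c_0p_q^2$ to $q$. We assign the terms of $-s^2\|ra'\|^2$ to their reserved cells, and each remaining square in (4.5) to a cell on its carrier. This gives
$$P=\sum_qe_q^*,\qquad e_q^*=\sum_{\ell\in L(q)}\gamma^*_{q,\ell}|\hat\ell|^2,$$
with bounded real coefficients. Since $\mathcal K$ vanishes on $\mathcal Y$, we have $e_q^*\ge c_0p_q^2$ on $\mathcal Y$ unless $q$ is reserved for a coordinate of $a'$.

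Put $\gamma_\ell=\sum_q(\gamma_{q,\ell}^*-\gamma_{q,\ell})$, so that $\sum_\ell\gamma_\ell|\hat\ell|^2=0$ identically in $y$. At a node we may alter the coefficients $\gamma^*_{q,\ell}$, without altering $e_q^*$, by a multiple of any identity among the squares listed there. Using (4.6) in order of decreasing length, we make $\gamma_\ell=0$ for all forms with at least three terms. The square of a shorter form is a combination of basic squares at its node, so we can make $\gamma_\ell=0$ for all nonbasic forms. The coefficients stay bounded, because truncation does not increase the norm used to define $\hat\ell$. The basic squares are linearly independent, so now every $\gamma_\ell$ vanishes.

For each $\ell$, take a spanning tree of the cells that list it. The numbers $\gamma_{q,\ell}^*-\gamma_{q,\ell}$ sum to zero, so they are the divergence of a bounded flow on this tree. For an edge with flow $\gamma$, place a transfer pair $(\phi,\zeta)$ of radius $\varrho r$ on the common face. Add $\hat\ell(y)\phi$ to $\tilde u$ and $\gamma\hat\ell(y)\zeta$ to $\tilde Z$, using disjoint supports for different pairs. Call the resulting fields $U,V$. By (3.3),
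$$
\operatorname{Re}\int_q\nabla\bar U\cdot\operatorname{curl}V=e_q^*+O(\varrho^{3/2})p_q^2.
$$
A small fixed $\varrho$ gives statement 3. The added series converge in $H_0^1(B)$, and statement 2 follows from the construction and the fact that $d'=s$ on $z$. The primed fields are treated in the same way. ∎

### 4.3. Construction of the medium

We now combine Propositions 3.3 and 4.3. The energy missing from a reserved cell is supplied by the coupling between the electric and magnetic fields.

**Theorem 4.4.** *Let $(X,u,Z)$ and $(X',u',Z')$ be local responses.*

*(a) For every sufficiently small $\kappa>0$ there are accretive $A,A'$ such that, for all $a\in X$ and $a'\in X'$, the system*
$$
\operatorname{curl}E=-\kappa AH,\qquad\operatorname{curl}H=\kappa A'E
$$
*has a solution $E,H\in H(\operatorname{curl},B)$ with*
$$
H_T=\big(\nabla u(a)+\kappa Z'(a')\big)_T,\qquad E_T=\big(\nabla u'(a')-\kappa Z(a)\big)_T.
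$$

*(b) There is an accretive $A$ such that, for all $a\in X$, the equation $\operatorname{div}A\nabla U=0$ has a solution in $H^1(B)$ with $U=u(a)$ and $\nu\cdot A\nabla U=\nu\cdot\operatorname{curl}Z(a)$ on $\partial B$.*

**Proof.** Put $s=M\kappa\le1$, where $M$ is a large constant to be fixed. On a cell $q$, the fields of Proposition 4.3 depend linearly on a parameter in $\mathbb C^n$, $n\le3$, which we choose to have length $p_q$. If $q$ is not reserved for a coordinate of $a'$, we rescale it to $Q$ and apply Proposition 3.3 to $\nabla U$ and $\operatorname{curl}V$. This gives $U_\sharp=U+v$ and $V_\sharp=V+\Psi$ with
$$
\operatorname{Re}\big(\nabla\bar U_\sharp\cdot\operatorname{curl}V_\sharp\big)\ge cr^{-3}p_q^2,\qquad
|\nabla U_\sharp|+|\operatorname{curl}V_\sharp|+r^{-1}|V_\sharp-\tilde Z|\le Cr^{-3/2}p_q. \tag{4.7}
$$
By (4.3) and the bound for $\tilde Z$,
$$
\kappa|V_\sharp|\le CM^{-1}r^{-3/2}p_q'. \tag{4.8}
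$$
We construct $U'_\sharp,V'_\sharp$ likewise on the cells not reserved for $a$. These constants do not depend on $M$ or $\kappa$.

Suppose that $q$ is reserved for $a_i'$. Then $p_q\asymp sr|a_i'|$ and $p_q'\asymp|a_i'|$, and $V_\sharp'$ has already been constructed on $q$. Since $V_\sharp'-V'$ vanishes on $\partial q$, statement 3 gives $\operatorname{Re}\int_q\nabla\bar U'\cdot\operatorname{curl}V_\sharp'\ge c|a_i'|^2$. By (4.7) this persists, with $c/2$, after inserting a cutoff $\chi\in C_c^\infty(q)$ of fixed shape.

For $Y=L\chi\nabla U'$, integration by parts now gives
$$
\operatorname{Re}\int_q\overline{(\nabla U+\kappa V_\sharp')}\cdot\operatorname{curl}Y
=\kappa\operatorname{Re}\int_q\operatorname{curl}\overline{V_\sharp'}\cdot Y\ge\tfrac c2\kappa L|a_i'|^2 .
$$
The energy of the pair $(\nabla U+\kappa V_\sharp',\operatorname{curl}V)$ on $q$ is $O(p_q^2)$. Choose $L=C_1s^2r^2/\kappa$ with $C_1$ large. Then the pair
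$$\big(\nabla U+\kappa V_\sharp',\ \operatorname{curl}(V+Y)\big)$$
has energy at least $p_q^2$. After rescaling and normalizing by $r^{-3/2}p_q$, it is tame with bounds depending only on $M$. We apply Proposition 3.3 to this pair, and put $U_\sharp=U+v$ and $V_\sharp=V+Y+\Psi$. Then (4.7) holds with $\nabla U_\sharp+\kappa V_\sharp'$ in place of $\nabla U_\sharp$ and with constants depending on $M$. In particular,
$$
\kappa|V_\sharp|\le C_M\kappa\,r^{-3/2}p_q'. \tag{4.9}
$$
The cells reserved for $a$ are treated symmetrically, using $\nabla U'-\kappa V_\sharp$ and $Y'=-L\chi\nabla U$.

All corrections vanish on the boundaries of the cells, and their sums converge in $H_0^1(B)$. Hence
$$
H=\nabla U_\sharp+\kappa V_\sharp',\quad E=\nabla U_\sharp'-\kappa V_\sharp,\quad J=\operatorname{curl}V_\sharp,\quad J'=\operatorname{curl}V_\sharp'
$$
satisfy $\operatorname{curl}E=-\kappa J$ and $\operatorname{curl}H=\kappa J'$, and $E,H$ have the required traces. Choose first $M$ large and then $\kappa$ small. By (4.7)–(4.9) and their primed versions,
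$$
\operatorname{Re}(\bar H\cdot J)\ge c\big(|H|^2+|J|^2\big),\qquad
\operatorname{Re}(\bar E\cdot J')\ge c\big(|E|^2+|J'|^2\big)
$$
at every interior point $x$ of a cell, for all $y\in\mathcal Y$.

The subspace $\{(H(x),J(x)):y\in\mathcal Y\}$ is therefore the graph of a uniformly bounded accretive map defined on a subspace of $\mathbb C^3$. Extend this map by a large fixed multiple of the identity on the orthogonal complement. This defines an accretive $A$ with $J=AH$ for all $y$. It is measurable, since on each cell the graph is the range of a continuous matrix function. We define $A'$ in the same way, which proves (a).

For (b), restrict to $a'=0$. The fields then vanish on the cells reserved for $a'$, and (4.7) holds elsewhere. The same argument gives $A$ with $\operatorname{curl}V_\sharp=A\nabla U_\sharp$. ∎

## 5. Existence of media with prescribed eigenvalues

### 5.1. A basis on the boundary

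Fix a bi-Lipschitz map from the surface of a cube onto $\partial B$. The *squares of generation $j\ge0$* are the images of the $6\cdot9^j$ triadic squares. Their centres form nested quasi-uniform sets $\mathcal N_j$, and we let $\mathcal N_{-1}$ consist of one point of $\mathcal N_0$. For $v\in\mathcal N_j\setminus\mathcal N_{j-1}$ put $h_v=3^{-j}$. Let $\ell_\pm^2$ be the sequence spaces with norms $\|t\|_\pm^2=\sum h_v^{\mp1}|t_v|^2$.

We fix $\sigma\in\{1,2\}$. The first value will be used for Maxwell's equations and the second for the scalar equation. A family $(f_v)$ of functions on $\partial B$ is *localized of order $m$ and size $\eta$* if the following holds for some fixed $\gamma>0$. On each disc of radius comparable to $h_v$ at distance at least $nh_v$ from $v$, the function $h_v^{1-\sigma}f_v$, rescaled to unit size, has $H^m$ norm at most $\eta e^{-\gamma n}$.

The next lemma is a version of the usual construction of spline wavelets; see [12] for splines on manifolds.

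**Lemma 5.1.** *The space $\dot H^\sigma$ has an orthonormal basis $(\psi_v)$ that is localized of order $\sigma+\frac32$.*

**Proof.** Let $p=\sigma+2$ and $h=3^{-j}$. Let $\mathcal U_j$ be the space of $H^p$ functions vanishing on $\mathcal N_j$, with the inner product $(\cdot,\cdot)_p$ of $\dot H^p$. Then $\mathcal U_{-1}\cong\dot H^p$ and $\bigcap\mathcal U_j=\{0\}$. The Poincaré inequality for functions with scattered zeros gives
$$
\|f\|_{H^m}\le Ch^{p-m}\|f\|_{\dot H^p}\qquad(f\in\mathcal U_j,\ 0\le m\le p). \tag{5.1}
$$
For $v\in\mathcal N_j$, let $b_v$ be a bump of radius $ch$ that equals $h^{p-1}$ at $v$ and vanishes on the rest of $\mathcal N_j$. Let $\pi_v$ be its orthogonal projection onto $\mathcal U_j$. The functions $\chi_v=b_v-\pi_v$ with $v\notin\mathcal N_{j-1}$ form a basis of $\mathcal U_{j-1}\ominus\mathcal U_j$. Their Gram matrix $G$ is uniformly bounded because the bumps are disjoint. It is uniformly positive by (5.1) for $\mathcal U_{j-1}$ and the Sobolev bound for point values.

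Let $\vartheta$ be $\operatorname{dist}(\cdot,v)/h$, smoothed at scale $h$. The inner product is the integral of a differential expression, so (5.1) gives
$$(\pi_v,e^{2\gamma\vartheta}\pi_v)_p=(1+O(\gamma))\|e^{\gamma\vartheta}\pi_v\|_{\dot H^p}^2.$$
The left side equals $(b_v,e^{2\gamma\vartheta}\pi_v)_p=O(\|e^{\gamma\vartheta}\pi_v\|_{\dot H^p})$. Hence, for small $\gamma$, the function $\chi_v$ decays exponentially in the rescaled $H^p$ norms.

Moreover $\Delta^p\chi_v$ is a combination of Dirac masses on $\mathcal N_j$, whose coefficients are found by testing with the bumps. Since a Dirac mass lies in $H^{-3/2}$ and $p\ge3$, interior regularity gives the same decay in $H^{p+3/2}$. The entries of $G$ decay exponentially, and hence so do those of $G^{-1/2}$ [14]. We take $\psi_v=\Delta\sum_w(G^{-1/2})_{vw}\chi_w$. ∎

**Lemma 5.2.** *For every small $\eta>0$ there are $R$ and functions $\Theta_v\in C^4(\mathbb R^3)$ with the following properties. Each $\Theta_v$ is a tensor product quintic spline on a dyadic grid of mesh between $h_v/R$ and $h_v$. It is supported within $Rh_v$ of $v$, and $|\nabla^j\Theta_v|\le Rh_v^{\sigma-1-j}$ for $j\le4$. The map $\Theta t=\sum t_v\Theta_v|_{\partial B}$ is an isomorphism $\ell_\pm^2\to\dot H^{\sigma\pm1/2}$, and*
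$$
\big|\langle\Delta^\sigma\Theta t',\Theta t\rangle-\langle t',t\rangle\big|\le C\eta\|t'\|_+\|t\|_-, \tag{5.2}
$$
*with $C$ independent of $\eta$.*

**Proof.** Let $(f_v)$ be localized of order $\sigma+1$ and size $\eta$. For $0\le m\le\sigma+1$, the sum $\sum t_vf_v$ over generation $j$ has $H^m$ norm at most $C\eta3^{j(m-\sigma)}(\sum|t_v|^2)^{1/2}$. For $m=\sigma\pm\frac12$, estimate the inner product of two generations $j<l$ by their $H^{m+1/4}$ and $H^{m-1/4}$ norms. This gains a factor $3^{-(l-j)/4}$. Thus $t\mapsto\sum t_vf_v$ has norm $O(\eta)$ from $\ell_\pm^2$ to $H^{\sigma\pm1/2}$.

In particular the two synthesis maps for $(\psi_v)$ are bounded. By orthonormality and duality they are isomorphisms. Now cut off $\psi_v$ at a large multiple of $h_v$, mollify it at a small multiple of $h_v$, extend it to $\mathbb R^3$, and approximate the extension by a spline. By Lemma 5.1, the errors on $\partial B$ can be made localized of order $\sigma+1$ and size $\eta$, with $\gamma/2$ in place of $\gamma$. The assertions follow by perturbation. ∎

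### 5.2. A response with a given spectrum

An index attached to a square is regarded as attached to a Whitney cube of comparable size, at a distance comparable to that size. We call an operator between weighted sequence spaces *recursive* if, in normalized coordinates, it is a finite product of local operators and inverses of invertible local operators.

**Lemma 5.3.** *Let $(\lambda_n)$ be admissible. There is a recursive isomorphism $T:\ell_-^2\to\ell_+^2$ with $\operatorname{Re}\langle Tt,t\rangle\ge c\|t\|_-^2$ whose eigenvalues, with algebraic multiplicity, are exactly the numbers $i/\lambda_n$.*

**Proof.** We first construct an operator without eigenvalues. Identify the squares of generation $j$ with the intervals of length $9^{-j}$ that partition $(0,6)$, respecting inclusion. Let $I_j(x)$ be the interval containing $x$, and put
$$
T_0f(x)=\sum_{j\ge0}3^j\int_{I_j(x)\cap(0,x)}f(y)\,dy .
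$$
The kernel vanishes for $y>x$ and is bounded by $C(x-y)^{-1/2}$. Hence $\|T_0^n\|\le C^n/\Gamma(1+n/2)$ on $L^2(0,6)$, and $T_0$ has no nonzero eigenvalue.

Let $e_I$ be the $L^2$-normalized indicator of $I$. We use the Haar basis consisting of the six $e_I$ of generation zero and eight functions for each interval, and we give an index of generation $j$ the scale $h=3^{-j}$. Let $t$ be the Haar coefficients of $f$, and let $\mathbb E_j$ denote averaging over generation $j$. Then
$$
\operatorname{Re}\langle T_0f,f\rangle=\frac12\sum_j3^j\sum_{|I|=9^{-j}}\Big|\int_If\Big|^2=\frac12\sum_j3^{-j}\|\mathbb E_jf\|^2\ge c\|t\|_-^2 .
$$

The numbers $m_I=\langle f,e_I\rangle$ satisfy $m=\mathcal Rm+\mathcal Dt$, where $\mathcal D$ is local and $(\mathcal Rm)_I$ is one third of the value of $m$ at the parent of $I$. The norms of $\mathcal R$ on $\ell_-^2$ and of $\mathcal R^*$ on $\ell_+^2$ equal $3^{-1/2}$. Grouping the kernel of $T_0$ by the smallest interval containing both variables gives
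$$
T_0=\mathcal D^*(I-\mathcal R^*)^{-1}\mathcal M(I-\mathcal R)^{-1}\mathcal D.
$$
Here, for $I$ of generation $j+1$, the number $(\mathcal Mm)_I$ is $9^{-j-1}\sum_{l\le j}3^l$ times the sum of $m$ over the siblings to the left of $I$. Both $\mathcal Rm$ and $\mathcal Mm$ vanish in generation zero. Since $\mathcal M:\ell_-^2\to\ell_+^2$ is local, $T_0$ is recursive.

By (1.2), we can attach each $n$ to a square of size comparable to $1/|\lambda_n|$, with boundedly many at each square. Also $\operatorname{Re}(i/\lambda_n)\ge c/|\lambda_n|$. Thus $T_0\oplus\operatorname{diag}(i/\lambda_n)$ is recursive and coercive, and it is an isomorphism by the Lax–Milgram lemma. Its root vectors lie in $\ell^2_+\subset\ell^2$, so it has the required eigenvalues.

It remains to identify its index set with that of $(\psi_v)$, which we do as in [19]. Attach $v\in\mathcal N_j\setminus\mathcal N_{j-1}$ to the square of generation $\max(j-1,0)$ containing it. For some $l$, both index sets then have between $1$ and $9^l$ elements at each square. Each set injects into the other by sending the indices at a square to indices at distinct subsquares $l$ generations below. The Cantor–Bernstein bijection is assembled from these injections and their inverses, so it moves every index to a nearby one. Conjugating by it gives $T$. ∎

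**Proposition 5.4.** *Let $T$ be as in Lemma 5.3, and take $\eta$ small in Lemma 5.2. There is a local response, parametrized isomorphically by $t\in\ell_-^2$, whose traces are*
$$
u=\Theta t,\quad Z_T=\mathbf{curl}_{\partial B}\Theta Tt\quad\text{if }\sigma=1;\qquad
u=\Delta\Theta Tt,\quad Z_T=\mathbf{curl}_{\partial B}\Theta t\quad\text{if }\sigma=2.
$$

**Proof.** The sums $F=\sum t_v\Theta_v$ and $G=\sum(Tt)_v\Theta_v$ are locally finite in $B$. For a large $R_1$, consider the dyadic cubes $Q$ of side $r_Q\le1$ with $\operatorname{dist}(Q,\partial B)\le R_1r_Q$. For $1\le|\alpha|\le\sigma$, let $P_Q$ be the restriction to $Q$ of the sum of those $t_v\partial^\alpha\Theta_v$ whose mesh is at least $r_Q$. This is a polynomial of bounded degree. We take its coefficients in an orthonormal polynomial basis of $L^2(Q)$ as new coordinates, attached to a nearby Whitney cube of comparable size.

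Each $P_Q$ is the restriction of the polynomial of its parent, if there is one, plus boundedly many terms of $L^2(Q)$ norm $O(h_v^{1/2}|t_v|)$. The descendants after $n$ generations that belong to our family fill a fraction $O(2^{-n})$ of a cube. Since norms on polynomials of bounded degree are equivalent, the $n$th power of the restriction operator has norm $O(2^{-n/2})$. Hence $t\mapsto(P_Q)$ is recursive.

At a point $x\in B$ at distance $\rho$ from $\partial B$, only splines of mesh at least $\rho/R^2$ contribute. For large $R_1$ we therefore have $\partial^\alpha F(x)=P_Q(x)$ for a cube $Q\ni x$ of size comparable to $\rho$. The same argument applies to $\partial^\alpha G$ for $1\le|\alpha|\le\sigma+1$, since $Tt\in\ell_+^2$.

Let $a$ consist of $t$, all these coefficients, and all intermediate vectors in the recursive products, in normalized coordinates. The equations relating them form a block triangular local system with invertible diagonal. Their solution space $X$ is thus the kernel of a surjective local operator, and $\|a\|\asymp\|t\|_-$. By continuity from finite sums, $F$ and $G$ have traces $\Theta t$ and $\Theta Tt$ modulo constants.

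Extend $\nu$ smoothly to $\overline B$, and set
$$
u=F,\ \ Z=\nabla G\times\nu\quad(\sigma=1);\qquad
u=\nu\cdot\operatorname{curl}(\nabla G\times\nu),\ \ Z=\nabla F\times\nu\quad(\sigma=2).
$$
These fields have the stated traces and satisfy the first bound in (4.1). In both cases, (5.2) gives
$$
\operatorname{Re}\int_B\nabla\bar u\cdot\operatorname{curl}Z=\operatorname{Re}\langle\Delta^\sigma\Theta Tt,\Theta t\rangle\ge(c-C\eta)\|t\|_-^2 . \qquad∎
$$

### 5.3. Characterization of the spectra

Combining Theorem 4.4 with Proposition 5.4, we obtain our main result.

**Theorem 5.5.** *Let $k>0$, and let $B\subset\mathbb R^3$ be a bounded domain whose boundary is smooth and diffeomorphic to a sphere. A sequence $(\lambda_n)$ is the standard Stekloff spectrum of an absorbing medium in $B$ if and only if it is admissible. The medium can be chosen so that (1.1) with $\mathcal S=I$ has exactly the same eigenvalues. In particular, there is an absorbing medium for which neither problem has an eigenvalue in $\mathbb C$.*

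**Proof.** Necessity is Proposition 2.2. For sufficiency, apply Proposition 5.4 with $\sigma=1$ twice, to $(\lambda_n)$ and to the empty sequence. We obtain two local responses and two isomorphisms $N,N':\dot H^{1/2}\to\dot H^{3/2}$ of the form $\Theta T\Theta^{-1}$. The eigenvalues of $N$ are the numbers $i/\lambda_n$, and $N'$ has none.

Take $\kappa,A,A'$ from Theorem 4.4(a), and define the absorbing medium
$$
\mu=iA,\qquad\epsilon=i(\kappa/k)^2A'.
$$
Then $w=E$ satisfies $\mu^{-1}\operatorname{curl}w=i\kappa H$, and hence the differential equation in (1.1). Thus for all $f,f'\in\dot H^{1/2}$ there is a solution with
$$
\begin{aligned}
w_T&=\nabla_{\partial B}f'-\kappa\,\mathbf{curl}_{\partial B}Nf,\\
\nu\times\mu^{-1}\operatorname{curl}w&=i\kappa^2\nabla_{\partial B}N'f'-i\kappa\,\mathbf{curl}_{\partial B}f.
\end{aligned} \tag{5.3}
$$
By (2.1), the first line runs through all tangential traces. By (2.2), a solution is determined by its tangential trace. Hence (5.3) describes every solution.

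The second line has no surface divergence exactly when $f'=0$. It follows that $\mathbf T\,\mathbf{curl}_{\partial B}f=\mathbf{curl}_{\partial B}(-iNf)$ for $f\in\dot H^1$. The root vectors of $N$ lie in $\dot H^{3/2}$, so the eigenvalues of $\mathbf T$ are the numbers $1/\lambda_n$, with the right multiplicities.

For $\mathcal S=I$, the boundary condition becomes $f=-i\lambda Nf$ and $i\kappa^2N'f'=\lambda f'$. The second equation forces $f'=0$, and the first has a nonzero solution exactly when $\lambda$ is one of the $\lambda_n$. ∎

The scalar problem always has the simple eigenvalue zero, and the rest of its spectrum is equally free.

**Theorem 5.6.** *A sequence $(\lambda_n)$ is the sequence of nonzero eigenvalues, with algebraic multiplicity, of*
$$
\operatorname{div}A\nabla U=0\ \text{ in }B,\qquad\nu\cdot A\nabla U=\lambda U\ \text{ on }\partial B
$$
*for some accretive $A$ if and only if $(i\lambda_n)$ is admissible.*

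**Proof.** The numbers $1/\lambda_n$ are the eigenvalues of the Neumann-to-Dirichlet map on functions of mean zero. Necessity follows as in Proposition 2.2. For sufficiency, apply Proposition 5.4 with $\sigma=2$ to $(i\lambda_n)$, and then Theorem 4.4(b). The Neumann-to-Dirichlet map sends $\Delta\Theta t$ to $\Delta\Theta Tt$, and $\Delta\Theta t$ runs through all mean-zero data in $H^{-1/2}(\partial B)$. The map is therefore similar to $T$, whose eigenvalues are $1/\lambda_n$. ∎

Finally, smooth coefficients and slight smoothing give no bound for the first eigenvalue in terms of the size and the absorption of the medium.

**Corollary 5.7.** *There is a constant $C$ with the following property. For every $R>0$ there are $\delta_0>0$ and $\epsilon,\mu\in C^\infty(\overline B;\mathbb C^{3\times3})$, with norms at most $C$ and imaginary parts at least $C^{-1}I$, such that (1.1) with $\mathcal S=\mathcal S_\delta$ has no eigenvalue in $|\lambda|\le R$ for any $\delta\in[0,\delta_0]$.*

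**Proof.** Take a medium without eigenvalues, extend both coefficients by $iI$, and mollify. This gives smooth media $(\epsilon_n,\mu_n)$ with uniform bounds, converging almost everywhere. If the assertion failed, they would have eigenpairs $(\lambda_n,w_n)$ with $|\lambda_n|\le R$, $\delta_n\to0$ and $\|w_n\|_{H(\operatorname{curl},B)}=1$. By (2.2), $\|\mathcal S_{\delta_n/2}w_{n,T}\|_{L^2}$ is bounded below.

Along a subsequence, $\lambda_n\to\lambda$ and $w_n\rightharpoonup w$. By the compact embedding of $H^{1/2}$ into $L^2$, we also have $\mathcal S_{\delta_n/2}w_{n,T}\to\mathcal S_0w_T$ in $L^2$, so $w\ne0$. Passing to the limit in the weak formulation gives an eigenpair of the original medium, a contradiction. ∎

## 6. Conclusion

We have determined all standard electromagnetic Stekloff spectra of absorbing media: the sector condition and the quadratic counting bound are the only restrictions. An existence theorem must therefore either use more about the material than its absorption, as in [11], or modify the boundary condition, as in [6].

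Two questions remain open here. Our construction uses nonsymmetric and discontinuous coefficients, and we have not determined the spectra of reciprocal media or of media that are continuous up to the boundary. Also, eigenvalues can be absent for $\delta=0$ and always exist for $\delta\ge\frac12$. Our method does not decide the range $0<\delta<\frac12$, because it does not accommodate the nonlocal operator $\Delta^{-\delta}$.
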